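\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Lp}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

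\begin{document}

\title{\bfseries A short proof of the structure theorem for contractively decomposable projections on noncommutative $\Lp^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arhancet's characterization of contractively decomposable projections on noncommutative $\Lp^p$-spaces, and of its $n$-pseudo-decomposable version. The densities are given by an explicit formula. The support, invariance, faithfulness and normality properties all come from the uniqueness of norming functionals, and the ternary structure of the range comes from Kadison's inequality. The argument also shows that this range is a sub-TRO for every $n$, and that the class of contractively $n$-pseudo-decomposable projections does not depend on $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Projections of norm one on classical $\Lp^p$-spaces are well understood. For a finite measure and $1<p<\infty$, $p\neq2$, Ando \cite{And66} showed that they are conditional expectations twisted by multiplication operators. Arazy and Friedman \cite{ArF92} settled the much harder case of Schatten spaces. Over a general von Neumann algebra, descriptions are available under order assumptions. Arhancet and Raynaud \cite{ArR19} treated $2$-positive contractive projections, and Arhancet \cite{Arh19} treated contractively decomposable ones. The latter result underlies the recent identification of the ranges of these projections with corners of noncommutative $\Lp^p$-spaces \cite{Bof26,Arh26}. The purpose of this note is to prove it in a simpler way.

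Let $\cM$ be a von Neumann algebra and let $n\in\{1,2,\ldots,\infty\}$. For a bounded map $T$ on $\Lp^p(\cM)$, put $T^\circ(y)=T(y^*)^*$. One calls $T$ \emph{contractively $n$-pseudo-decomposable} if for each $t>1$ there are maps $v_1,v_2$ on $\Lp^p(\cM)$ of norm at most $t$ such that
\begin{equation}\label{block}
\begin{bmatrix}v_1&T\\T^\circ&v_2\end{bmatrix}\co
\begin{bmatrix}a&b\\c&d\end{bmatrix}\mapsto
\begin{bmatrix}v_1(a)&T(b)\\T^\circ(c)&v_2(d)\end{bmatrix}
\end{equation}
is $n$-positive on $S^p_2(\Lp^p(\cM))=\Lp^p(\M_2(\cM))$. Here $\infty$-positive means completely positive, and for $n=\infty$ one obtains the \emph{contractively decomposable} maps of Junge and Ruan \cite{JuR04}.

The following statement contains \cite[Theorem 1.1]{Arh19}, which is the case $n=\infty$, and \cite[Theorem 7.3]{Arh19}. We write $s(h)$ for the support of a positive element $h$ and $\Tr$ for Haagerup's trace functional.

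\begin{thm}\label{main}
Let $\varphi$ be a normal faithful state on a von Neumann algebra $\cM$, let $1<p<\infty$ and let $n\in\{1,2,\ldots,\infty\}$. For a bounded map $P$ on $\Lp^p(\cM)$, the following are equivalent.
\begin{itemize}
\item[\rm(A)] $P$ is a contractively $n$-pseudo-decomposable projection.
\item[\rm(B)] One can find $h,k\in\Lp^p(\cM)_+$, a normal faithful positive form $\phi$ on $\M_2(\cM)$, and linear maps $u_1,u_2,w$ from $\cM$ into $s(h)\cM s(h)$, $s(k)\cM s(k)$, $s(h)\cM s(k)$ respectively, such that with
\[
H=\begin{bmatrix}h&0\\0&k\end{bmatrix},\qquad e=s(H),\qquad \cN=e\M_2(\cM)e,\qquad
Q=\begin{bmatrix}u_1&w\\w^\circ&u_2\end{bmatrix},
\]
we have:
\begin{itemize}
\item[\rm(1)] $P(y)=P(s(h)ys(k))$ for all $y\in\Lp^p(\cM)$;
\item[\rm(2)] $Q\co\M_2(\cM)\to\cN$ is a unital weak* continuous $n$-positive contraction, and $Q|_\cN$ is a faithful projection;
\item[\rm(3)] $e$ lies in the centralizer of $\phi$, and $\phi$ agrees with $\tr\ot\varphi$ on $\cN$;
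\item[\rm(4)] $\Tr(H^pQ(x))=\Tr(H^px)$ for all $x\in\cN$;
\item[\rm(5)] $P(h^{1/2}xk^{1/2})=h^{1/2}w(x)k^{1/2}$ for all $x\in\cM$.
\end{itemize}
\end{itemize}
For any such data, $w$ restricts to a weak* continuous contractively $n$-pseudo-decomposable projection on $s(h)\cM s(k)$. The range of $w$ is weak* closed and stable under the product $(x,y,z)\mapsto xy^*z$ of $\cM$. In particular it is a $\mathrm{W}^*$-ternary ring of operators ($\mathrm{W}^*$-TRO), and therefore a $\mathrm{JW}^*$-triple.
\end{thm}

The assertion on the range is stronger than the original one. In \cite{Arh19} the range carries a modified product, it is shown to be a TRO only for $n=\infty$, and Remark 7.11 there asks whether the product of $\cM$ can be used. For $n=\infty$ the positive answer is implicit in \cite[Section 3]{Bof26}. Having it for $n=1$ leads to the next result, which Boffy obtained for Schatten spaces \cite[Theorem 1.4]{Bof26}.

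\begin{cor}\label{collapse}
If $\cM$ is $\sigma$-finite and $1<p<\infty$, every contractively $1$-pseudo-decomposable projection on $\Lp^p(\cM)$ is contractively decomposable.
\end{cor}

\paragraph{Approach of the paper}
We take two ideas from \cite{Arh19}: averaging makes the block map \eqref{block} into a projection $\Phi$, and a change of density by a diagonal matrix $H$ carries $\Phi$ to the level $p=\infty$. From there, the proof in \cite{Arh19} uses
\begin{itemize}
\item the lifting theorem of \cite{ArR19}, and a second lifting theorem for decomposable maps;
\item the theory of supports of positive projections from \cite[Section 6]{ArR19};
\item a norm inequality for positive $2\times2$ matrices, obtained through Haagerup's reduction method, and the strict monotonicity of the norm;
\item the extension theorem of \cite{HJX10}, applied to three different weights;
\item the projection theorems of Youngson, Kaup, Stach\'o and Friedman--Russo.
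\end{itemize}
We need only an easy case of the first lifting theorem and one application of the extension theorem. Both are proved in Section \ref{sec-density}, the second from the first. Three observations replace everything else.

First, one can simply take $H=\Phi(D)$, where $D$ is any diagonal positive element of full support. Second, the identity $\Phi^*(H^{p-1})=H^{p-1}$, which \cite{Arh19} proves last and uses only for (4), should be proved first. It makes faithfulness and normality automatic, and the same identity for the dual projection gives (1). Third, the fixed points of $Q$ form a Jordan algebra, and the two halves of a Jordan product with an off-diagonal element land in different matrix entries. This yields the associative triple product directly.

\paragraph{Structure of the paper}
Section \ref{sec-prelim} lists the standard facts on which the proof of Theorem \ref{main} rests. Section \ref{sec-density} deals with the change of density. Theorem \ref{main} is proved in Section \ref{sec-proof}. Section \ref{sec-collapse}, which is not needed for the theorem, contains the proof of Corollary \ref{collapse}, and Section \ref{sec-questions} records a question.

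\section{Preliminaries on noncommutative $\Lp^p$-spaces and positive maps}\label{sec-prelim}

Let $\cR$ be a von Neumann algebra. We use the Haagerup spaces $\Lp^p(\cR)$, with $\Lp^\infty(\cR)=\cR$; see \cite[Chapter II]{Ter81} and \cite{PiX03}. The conjugate exponent of $p$ is $p^*$.

\paragraph{Products and duality}
Products satisfy H\"older's inequality. For $p<\infty$, the pairing $\Tr(yz)=\Tr(zy)$ identifies $\Lp^{p^*}(\cR)$ with the dual of $\Lp^p(\cR)$. The positive cones span these spaces and are dual to each other. Thus they are weakly closed, and adjoints of positive maps are positive. If $a\geq0$, then $ab=0$ implies $s(a)b=0$, and $ba=0$ implies $bs(a)=0$. A contraction on $\Lp^2(\cR)$ that commutes with the right action of $\cR$ is the left multiplication by a contraction of $\cR$.

\paragraph{Norming functionals}
For $1<p<\infty$, the space $\Lp^p(\cR)$ is reflexive and strictly convex \cite[Corollary 5.2]{PiX03}. Consequently, if $v$ is a contraction on $\Lp^p(\cR)$ and $y\geq0$, then
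\begin{equation}\label{norming}
v(y)=y\quad\Longrightarrow\quad v^*(y^{p-1})=y^{p-1}.
\end{equation}
Indeed, $y^{p-1}$ and $v^*(y^{p-1})$ both have norm at most $\norm{y}_p^{p-1}$ and take the value $\norm{y}_p^p$ at $y$. The strictly convex space $\Lp^{p^*}(\cR)$ contains only one such element. This argument is classical, see \cite{CoS70}.

\paragraph{Positive maps}
Let $Q$ be a positive map between von Neumann algebras. Then $\norm{Q}=\norm{Q(1)}$ \cite[Corollary 2.9]{Pau02}. If $\norm{Q}\leq1$, Kadison's inequality \cite{Kad52} gives $Q(a)^2\leq Q(a^2)$ for selfadjoint $a$. The map $Q$ is weak* continuous if and only if $x_\alpha\downarrow0$ implies $Q(x_\alpha)\downarrow0$.

\paragraph{Interpolation}
The next result is \cite[Theorem 9.1]{Kos84} for the algebra $e\cR e$, whose $\Lp^q$-spaces are the corners $e\Lp^q(\cR)e$. See \cite[Appendix C]{HiM21} for this formulation. It is not used in the implication (A)$\Rightarrow$(B).

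\begin{thm}[Kosaki]\label{kosaki}
Let $\rho\in\Lp^1(\cR)_+$ have support $e$, and put $\iota(x)=\rho^{1/2}x\rho^{1/2}$. Let $X_1=e\Lp^1(\cR)e$, and let $X_0=\iota(e\cR e)$ carry the norm of $e\cR e$. For $1<p<\infty$ and $x\in e\cR e$, the norm of $\iota(x)$ in the complex interpolation space $(X_0,X_1)_{1/p}$ is $\norm{\rho^{1/2p}x\rho^{1/2p}}_p$.
\end{thm}

\paragraph{Entrywise maps}
When $\cR=\M_2(\cM)$, we write $f_1,f_2$ for the diagonal matrix units. A linear map is \emph{entrywise} if it commutes with the four compressions $y\mapsto f_ayf_b$. Positive maps preserve adjoints, so a positive entrywise map has the form \eqref{block}. The norm of each of its entries is at most its own norm. Its adjoint is entrywise, with diagonal entries $v_1^*$ and $v_2^*$.

\section{A change of density for positive maps}\label{sec-density}

Fix $1\leq p<\infty$ and $H\in\Lp^p(\cR)_+$. For $x\in\cR$, put
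\begin{equation}\label{notation}
e=s(H),\qquad \cN=e\cR e,\qquad j(x)=H^{1/2}xH^{1/2},\qquad \psi(x)=\Tr(H^px).
\end{equation}
The form $\psi$ is normal and positive, and it is faithful on $\cN$. We allow $e=0$. Order intervals are denoted by $[0,H]$, $[0,e]$, and so on. The following lemma is a known Radon--Nikodym principle, compare \cite{Sch86}.

\begin{lemma}\label{order}
\begin{itemize}
\item[\rm(a)] We have $j(x)=j(exe)$, and $j$ is injective on $\cN$.
\item[\rm(b)] $j(\cN_+)$ is dense in the positive cone of $e\Lp^p(\cR)e$. Hence $j(\cN)$ is dense in $e\Lp^p(\cR)e$.
\item[\rm(c)] $j([0,e])=[0,H]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the rule on supports recalled above. Next, if $\frac1r=\frac1{2p}+\frac1q\leq1$, then $H^{1/2}\Lp^q(\cR)$ is dense in $e\Lp^r(\cR)$. Indeed, if $z\in\Lp^{r^*}(\cR)$ annihilates the first space, then $zH^{1/2}=0$, so $ze=0$.

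(b) Take $r=2p$ and $q=\infty$. If $y=eye\geq0$, then $y^{1/2}=\lim H^{1/2}a_m$ in $\Lp^{2p}(\cR)$ for some $a_m\in\cR$. Thus $y=\lim j(ea_ma_m^*e)$.

(c) Clearly $j([0,e])\subset[0,H]$. For the converse, take $r=2$ and $q=2p^*$, and let $0\leq y\leq H$. For $b\in\Lp^q(\cR)$ we have $\norm{y^{1/2}b}_2\leq\norm{H^{1/2}b}_2$. So $H^{1/2}b\mapsto y^{1/2}b$ extends to a contraction on $\Lp^2(\cR)$ which vanishes on $(1-e)\Lp^2(\cR)$. It commutes with the right action, hence is the left multiplication by a contraction $c=ce$ of $\cR$. Then $y^{1/2}=cH^{1/2}$ and $y=j(c^*c)$.
\end{proof}

The next statement is the easy part of the lifting theorems of \cite[Theorem 3.1]{JRX05} and \cite[Theorem 5.1]{ArR19}. It makes no claim about normality.

\begin{prop}\label{lift}
Let $T$ be an $n$-positive map on $\Lp^p(\cR)$ with $T(H)\leq H$. There is a unique linear map $Q\co\cR\to\cN$ with $j\circ Q=T\circ j$, and it is an $n$-positive contraction.
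\end{prop}

\begin{proof}
If $x\in[0,1]$, then $T(j(x))\in[0,H]=j([0,e])$. Such elements span $\cR$ and $j$ is injective on $\cN$. So $Q$ exists, is unique and maps $[0,1]$ into $[0,e]$. Hence it is positive and contractive. For finite $m\leq n$, the same argument applies to $\Id_{\M_m}\ot T$ and $1_m\ot H$, and by uniqueness it produces $\Id_{\M_m}\ot Q$.
\end{proof}

Applying this to a preadjoint gives the passage in the other direction. The result is due to Haagerup, Junge and Xu \cite[Section 5]{HJX10}. The method, duality followed by interpolation, is also known; see for instance \cite{Jen18}.

\begin{prop}\label{extend}
Suppose $p>1$. Let $Q\co\cN\to\cN$ be a weak* continuous $n$-positive contraction with $\psi\circ Q\leq\psi$ on $\cN_+$. There is an $n$-positive contraction $T$ on $\Lp^p(\cR)$ such that $T\circ j=j\circ Q$ on $\cN$ and $T(y)=T(eye)$ for all $y$.
\end{prop}

\begin{proof}
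Extend $Q$ to $\cR$ by $Q(x)=Q(exe)$. Put $\rho=H^p$ and $\iota(x)=\rho^{1/2}x\rho^{1/2}$. The preadjoint $Q_*$ is positive on $\Lp^1(\cR)$ and $Q_*(\rho)\leq\rho$. Proposition \ref{lift} with exponent $1$ gives a contraction $Q'$ with $\iota\circ Q'=Q_*\circ\iota$. For $x,b\in\cR$,
\[
\Tr\big(\iota(Q(x))\,b\big)=\Tr\big(Q(x)\,\iota(b)\big)=\Tr\big(x\,\iota(Q'(b))\big)=\Tr\big(\iota(x)\,Q'(b)\big).
\]
Therefore $\norm{\iota(Q(x))}_1\leq\norm{\iota(x)}_1$. By Lemma \ref{order}(b), the map $\iota(x)\mapsto\iota(Q(x))$ extends to a contraction on the space $X_1$ of Theorem \ref{kosaki}. It is also contractive on $X_0$. Interpolation gives $\norm{j(Q(x))}_p\leq\norm{j(x)}_p$ for $x\in\cN$.

So $j(x)\mapsto j(Q(x))$ extends to a contraction on $e\Lp^p(\cR)e$. Let $T$ be its composition with $y\mapsto eye$. Lemma \ref{order}(b), applied to $1_m\ot H$ for finite $m\leq n$, shows that $T$ is $n$-positive.
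\end{proof}

\begin{remark}\label{entry}
If $\cR=\M_2(\cM)$ and $H$ is diagonal, then $j$ and $y\mapsto eye$ are entrywise. By injectivity in Proposition \ref{lift}, and by density in Proposition \ref{extend}, both constructions turn entrywise maps into entrywise maps.
\end{remark}

\section{Contractively $n$-pseudo-decomposable projections}\label{sec-proof}

We now prove Theorem \ref{main}. From here on $\cR=\M_2(\cM)$, and we use the notation \eqref{notation} with $H=\diag(h,k)$.

\begin{proof}[Proof of {\rm(A)}$\Rightarrow${\rm(B)}]
\emph{Step 1: an idempotent block map.} This is the averaging idea of \cite[Proposition 7.1]{Arh19}. For $t\geq1$, let $\cS_t$ be the set of $n$-positive maps \eqref{block} with $T=P$ and $\norm{v_1},\norm{v_2}\leq t$. By reflexivity, these convex sets are compact in the weak operator topology. They are nonempty for $t>1$, so their intersection $\cS_1$ is nonempty. Since $P^2=P$, the set $\cS_1$ is stable under composition.

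Take $\Psi\in\cS_1$, and let $\Phi\in\cS_1$ be a cluster point of the means $\Psi_m=\frac1m(\Psi+\cdots+\Psi^m)$. As $\cS_1$ is bounded, $\Psi\Psi_m-\Psi_m\to0$. Hence $\Psi\Phi=\Phi$, so $\Psi_m\Phi=\Phi$ for all $m$, and so $\Phi^2=\Phi$.

\smallskip
\emph{Step 2: the densities.} Let $d$ be the $p$-th root of the density of $\varphi$. Then $D=\diag(d,d)\in\Lp^p(\cR)_+$ has support $1$. Define
\[
H=\Phi(D)=\diag(h,k),\qquad G=\Phi^*(D^{p-1}).
\]
These elements are positive and diagonal, with $\Phi(H)=H$ and $\Phi^*(G)=G$. The diagonal entries of $\Phi$ and $\Phi^*$ are contractions, so \eqref{norming} applied to each of them gives
\begin{equation}\label{key}
\Phi^*(H^{p-1})=H^{p-1},\qquad \Phi(G^{p^*-1})=G^{p^*-1}.
\end{equation}
By Lemma \ref{order}, the interval $[0,D]$ spans a dense subspace of $\Lp^p(\cR)$. Since $\Phi$ maps it into $[0,H]$, we have $\Ran\Phi\subset e\Lp^p(\cR)e$. For the same reason $\Ran\Phi^*\subset s(G)\Lp^{p^*}(\cR)s(G)$. The second identity in \eqref{key} puts $G^{p^*-1}$ in $\Ran\Phi$, so $s(G)\leq e$. Thus $\Ran\Phi^*\subset e\Lp^{p^*}(\cR)e$, which by duality means that
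\[
\Phi(y)=\Phi(eye),\qquad y\in\Lp^p(\cR).
\]
The upper right entry of this identity is (1).

\smallskip
\emph{Step 3: the lifting.} Proposition \ref{lift} and Remark \ref{entry} give an entrywise $n$-positive contraction $Q\co\cR\to\cN$ with
\[
j\circ Q=\Phi\circ j.
\]
Write its entries as $u_1,w,w^\circ,u_2$. The upper right entry of the last identity is (5). As $j$ is injective on $\cN$, the relations $\Phi(H)=H$ and $\Phi^2=\Phi$ give $Q(1)=Q(e)=e$ and $Q^2=Q$. By \eqref{key}, for $x\in\cR$,
\[
\psi(Q(x))=\Tr\big(H^{p-1}\Phi(j(x))\big)=\Tr\big(H^{p-1}j(x)\big)=\psi(x).
\]
This proves (4). Since $\psi$ is faithful on $\cN$, it also shows that $Q|_\cN$ is faithful. If $x_\alpha\downarrow0$, then $a=\inf Q(x_\alpha)\in\cN_+$ satisfies $\psi(a)\leq\inf\psi(x_\alpha)=0$, so $a=0$. Hence $Q$ is weak* continuous, and (2) holds.

Finally, $\phi(x)=(\tr\ot\varphi)\big(exe+(1-e)x(1-e)\big)$ is a normal faithful positive form with $\phi(ex)=\phi(xe)$ for all $x$. It satisfies (3).
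\end{proof}

\begin{proof}[Proof of {\rm(B)}$\Rightarrow${\rm(A)}]
By (2) and (4), Proposition \ref{extend} applies to $Q|_\cN$. It gives an $n$-positive contraction $T$ on $\Lp^p(\cR)$, which is entrywise by Remark \ref{entry}. Let $T_{12}$ be its upper right entry. By (5), $T_{12}$ agrees with $P$ on $h^{1/2}\cM k^{1/2}$, and this space is dense in $s(h)\Lp^p(\cM)s(k)$ by Lemma \ref{order}(b). Both maps are unchanged by composition on the right with $y\mapsto s(h)ys(k)$, by the construction of $T$ and by (1). Hence $T_{12}=P$. The diagonal entries of $T$ are contractions, so $P$ is contractively $n$-pseudo-decomposable.

Since $Q|_\cN$ is a projection, $T^2=T$ on $j(\cN)$. By density and the identity $T(y)=T(eye)$, this holds everywhere. Hence $P^2=P$.
\end{proof}

\begin{proof}[Proof of the assertions on $w$]
Assume (B). The restriction of $w$ to $s(h)\cM s(k)$ is the upper right entry of the weak* continuous $n$-positive contractive projection $Q|_\cN$. So it is a weak* continuous contractively $n$-pseudo-decomposable projection. By (5) and Lemma \ref{order}(a) we have $w(x)=w(s(h)xs(k))$, so it has the same range as $w$. Put
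\[
A=\{a\in\cN:Q(a)=a\},\qquad V=f_1Af_2,\qquad V^*=\{v^*:v\in V\}=f_2Af_1.
\]
The space $A$ is weak* closed and selfadjoint. Since $Q$ is entrywise, $A$ is stable under left and right multiplication by $f_1$ and $f_2$. The space $V$ is $\Ran w$ placed in the upper right corner, and it is weak* closed.

We first use a standard argument, compare \cite{EfS79}. If $a=a^*\in A$, then $Q(a^2)-a^2$ is positive by Kadison's inequality, and $\psi$ vanishes on it by (4). Hence $a^2\in A$. By polarization, $ab+ba\in A$ for all $a,b\in A$. Now, for $a\in A$ and $v\in V$,
\[
av=\big((af_1)v+v(af_1)\big)f_2\in A.
\]
Exchanging $f_1$ and $f_2$ gives the same conclusion for $v\in V^*$. Thus
\begin{equation}\label{module}
AV\subset A,\qquad AV^*\subset A.
\end{equation}
In particular $VV^*V\subset A\cap f_1\cR f_2=V$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Independence of $n$}\label{sec-collapse}

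To prove Corollary \ref{collapse}, we cut $Q$ down to the linking algebra of $V$. Expectations onto linking algebras of sub-TROs are studied in \cite{SaS13}. The only additional result we need is Tomiyama's theorem: a contractive projection from a $\mathrm{C}^*$-algebra onto a $\mathrm{C}^*$-subalgebra is completely positive \cite[Theorem 1.5.10]{BrO08}.

\begin{proof}[Proof of Corollary \ref{collapse}]
Take the data of Theorem \ref{main} for $n=1$, and let $A$ and $V$ be as above. Let $B$ be the weak* closed algebra generated by $V\cup V^*$. It is selfadjoint, and $B\subset A$ by \eqref{module}. For $a\in A$ and $v\in V$, \eqref{module} also gives
\[
av=f_1av+(f_2af_1)v\in V+V^*V\subset B.
\]
Symmetrically $AV^*\subset B$. Hence $AB\subset B$.

Let $z$ be the unit of $B$. For $a\in A$ we have $az\in B$, so $az=zaz$. Taking adjoints, we see that $z$ commutes with $A$. Moreover $z$ is diagonal, because conjugation by $f_1-f_2$ preserves $B$.

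It follows that $E(x)=zQ(x)$ defines a weak* continuous entrywise contractive projection from $\cN$ onto $B$. By Tomiyama's theorem it is completely positive. For $x\in\cN_+$ we have $E(x)\leq Q(x)$, so $\psi(E(x))\leq\psi(x)$. Since $V\subset B$, the upper right entry of $E$ is still $w$. The first paragraph of the proof of (B)$\Rightarrow$(A) therefore applies with $E$ in place of $Q|_\cN$ and with $n=\infty$. It shows that $P$ is contractively decomposable.
\end{proof}

\section{An open question}\label{sec-questions}

Our proof uses $\sigma$-finiteness to obtain the element $D$ of full support. It uses $p>1$ for weak compactness and for \eqref{norming}. The statement of Corollary \ref{collapse} makes sense without either assumption, which suggests the following question.

\begin{quest}
Does Corollary \ref{collapse} hold for $p=1$? Does it hold for von Neumann algebras that are not $\sigma$-finite?
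\end{quest}

\end{document}
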